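\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\B{\mathcal B}
\def\cE{\mathcal E}
\def\cQ{\mathcal Q}
\def\fn{\mathfrak n}
\def\aug{\mathfrak i}
\def\<{\langle}
\def\>{\rangle}
\def\Re{\operatorname{Re}}

\title[Weak Invariance and Positive Eigenvalues]{Weakly Invariant Non-Classical Probabilities and Positive Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
A regular probability can make every event exactly as likely as its images under a group of symmetries only if the group acts in a locally finite way. One may ask instead that the symmetries preserve \emph{comparisons}. This is known to be possible for abelian groups. We determine exactly which linear groups, over any field, and which virtually torsion-free elementary amenable groups preserve the comparisons made by a regular hyperreal expectation. Modulo torsion, their finitely generated subgroups must be nilpotent-by-abelian of finite rank, with only positive eigenvalues in the conjugation action. In particular, every nilpotent group preserves a regular total qualitative probability on any set it acts on. The translations of the line together with multiplication by $\lambda$ preserve the comparisons of a regular expectation if and only if $\lambda$ is a totally positive algebraic number. For comparisons of events alone we obtain the same classification of linear groups, except for eigenvalues whose argument is an irrational multiple of $\pi$.
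\end{abstract}
\maketitle

\section{Introduction}
A probability is regular if it counts every possible event as more likely than the impossible one. Regularity is hard to combine with symmetry. Pruss~\cite{Pruss} proved that a regular qualitative or hyperreal probability on all subsets of a space can be \emph{strongly} invariant under a group, ranking each event with its images, just in case the action is locally finite. Even the translations of the integers fail this test.

\emph{Weak} invariance requires only that $A$ be at most as likely as $B$ exactly when $gA$ is at most as likely as $gB$. West~\cite{West} constructed a weakly invariant regular total qualitative probability for the integers, by a method that works for all abelian groups (see \cite[Appendix]{Pruss}, and \cite{Pruss14} for an earlier result without additivity). For groups with no non-trivial left-orderable quotient, weak invariance collapses to strong invariance \cite[Theorem~3]{Pruss}. The groups in between were left for further investigation in \cite{Pruss}. More recently, Monod~\cite{Monod} asked whether the dyadic affine group and the lamplighter group admit weakly invariant conditional means.

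This paper characterizes weak invariance of regular expectations for all linear groups, and hence for all groups of Euclidean, affine or projective transformations. It does the same for all virtually torsion-free elementary amenable groups. The answer is arithmetical. For instance, on the real line we can respect all translations together with multiplication by $2$, or by $2+\sqrt2$, but not together with multiplication by $\sqrt2$ or by $\pi$. The existence results apply to all three kinds of non-classical probability considered in \cite{Pruss}. The non-existence results hold for comparisons of gambles, and most of them already hold for comparisons of events. Section~\ref{sec:closing} lists the cases that remain open.

Several of the ideas have older sources. The final step of the construction is West's maximal cone argument. What has to be replaced is the commutativity of convolution, and we replace it with a common multiple property, derived by the ring theorists' method of localizing at an ideal with the Artin--Rees property \cite[Chapter~11]{Passman}. The growth estimate in Lemma~\ref{lem:strict} is in the spirit of Rosenblatt~\cite{Rosenblatt}, and the rank bound in Proposition~\ref{prp:ea} adapts an argument of Milnor~\cite{Milnor}. A related result for orders on the group itself is Rhemtulla's extension theorem for partial right orders on torsion-free nilpotent groups~\cite{Rhemtulla}.

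The results are stated in Section~\ref{sec:main}. Section~\ref{sec:construct} contains the construction, with one algebraic lemma deferred to the Appendix, and Section~\ref{sec:obstruct} contains the obstructions. Examples follow in Section~\ref{sec:phil}. The Axiom of Choice is used freely.

\section{Weakly invariant expectations and qualitative probabilities}\label{sec:main}
Let $G$ act on a set $\Omega^*$ containing a nonempty set $\Omega$. A \emph{gamble} on $\Omega$ is a bounded real function on $\Omega$, extended by zero to $\Omega^*$. Write $\B(\Omega)$ for the space of gambles, and let $(gf)(x)=f(g^{-1}x)$. A \emph{qualitative expectation} is a total preorder $\preceq$ on $\B(\Omega)$, with strict part $\prec$ and symmetric part $\approx$, such that:
\begin{enumerate}
\item[(E1)] linearity: if $f\preceq f'$, then $f+k\preceq f'+k$ and $cf\preceq cf'$ for all gambles $k$ and reals $c>0$
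\item[(E2)] regularity: $0\prec f$ whenever $f\ge0$ pointwise and $f\ne0$.
\end{enumerate}
It is \emph{weakly invariant} if $f\preceq f'$ is equivalent to $gf\preceq gf'$ whenever $g\in G$ and all four functions are gambles on $\Omega$. A \emph{regular hyperreal expectation} is an $\R$-linear map $E$ from $\B(\Omega)$ to a hyperreal field, with $E(1_\Omega)=1$, which is positive on non-zero non-negative gambles. It induces a qualitative expectation, and we call $E$ weakly invariant if the latter is.

Restricting a qualitative expectation to indicator functions gives a \emph{regular total qualitative probability}. This is a total preorder on the subsets of $\Omega$ such that $\varnothing\prec A$ for nonempty $A$, and such that $A\preceq B$ is equivalent to $A\cup C\preceq B\cup C$ when $C$ is disjoint from $A$ and $B$. Weak invariance is defined in the same way for these.

Write $h(\Gamma)$ for the Hirsch length, or torsion-free rank, of a solvable group $\Gamma$. A torsion-free nilpotent group $N$ of finite Hirsch length has a rational Mal'cev Lie algebra $\fn$, of dimension $h(N)$. Say that a finitely generated group $\Gamma$ is \emph{positive} if it has a normal subgroup $N$ such that:
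\begin{enumerate}
\item[(P1)] $N$ is torsion-free and nilpotent of finite Hirsch length, and $\Gamma/N$ is free abelian
\item[(P2)] for each $g\in\Gamma$, all complex eigenvalues of conjugation by $g$ on $\fn$ are positive reals.
\end{enumerate}
Finitely generated torsion-free nilpotent groups are positive. So are finitely generated groups of upper triangular rational matrices with positive diagonal entries. Positive groups are torsion-free.

Here is the main theorem.

\begin{thm}\label{th:main}
Suppose that $G$ is linear over some field, or that $G$ is elementary amenable and virtually torsion-free. The following are equivalent:
\begin{itemize}
\item[(i)] For the action of $G$ on itself by left multiplication, there is a weakly invariant qualitative expectation
\item[(ii)] Whenever $G$ acts on $\Omega^*\supseteq\Omega\neq\varnothing$, there is a weakly invariant regular hyperreal expectation on $\Omega$
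\item[(iii)] Every finitely generated subgroup $H$ of $G$ has a locally finite normal subgroup $L$ such that $H/L$ is positive.
\end{itemize}
\end{thm}

\textbf{Remark:} The proof gives more. Conditions (i) and (ii) are equivalent for every group. They imply (iii) for every group whose amenable subgroups are elementary amenable. They follow from (iii) for every group in which, for each $H$, either $L$ is finite or $H/L$ is abelian. In particular, all nilpotent groups satisfy (ii).

If $E$ is as in (ii), then $P(A)=E(1_A)$ is a regular hyperreal probability whose comparisons are weakly invariant. The standard part of $P(A\cap B)/P(B)$ is a full conditional probability with $P(gA\mid gB)=P(A\mid B)$. Likewise, the standard part of $E(f)/E(f')$, for $0\le f\le f'\ne0$, is an equivariant conditional mean in the sense of \cite{Monod}. Both groups in Monod's question are linear and satisfy (iii), so a positive answer is a by-product.

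An algebraic number is \emph{totally positive} if all its Galois conjugates are positive reals.

\begin{cor}\label{cor:line}
Let $\lambda$ be a non-zero real. There is a qualitative expectation on $\R$ that is weakly invariant under all translations and under $x\mapsto\lambda x$ if and only if $\lambda$ is a totally positive algebraic number.
\end{cor}

Most of the obstructions do not need gambles.

\begin{thm}\label{th:events}
Suppose that a group $G$, acting on itself, has a weakly invariant regular total qualitative probability.
\begin{itemize}
\item[(a)] $G$ is amenable. Its elements of finite order form a locally finite normal subgroup $L$, and every non-trivial finitely generated subgroup of $G/L$ maps onto $\Z$.
\item[(b)] If $G$ is finitely generated and linear, then $G/L$ has a normal subgroup $N$ satisfying (P1), and each eigenvalue in (P2) either is positive or has an argument that is an irrational multiple of $\pi$.
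\end{itemize}
\end{thm}

\begin{cor}\label{cor:events}
A finitely generated virtually nilpotent group, acting on itself, has a weakly invariant regular total qualitative probability if and only if it is finite-by-nilpotent. For $M\in\operatorname{SL}_2(\Z)$, the group $\Z^2\rtimes_M\Z$ has one if and only if $M$ has trace at least $2$.
\end{cor}

Pruss also asks how far a regular probability must deviate from symmetry. We can say when a weakly invariant one can be strongly invariant up to an infinitesimal relative error.

\begin{thm}\label{th:near}
Let $G$ be linear or elementary amenable. The following are equivalent:
\begin{itemize}
\item[(i)] There is a regular hyperreal probability $P$ on all subsets of $G$, with weakly invariant comparisons, such that $P(gA)/P(A)$ is infinitely close to $1$ for all $g\in G$ and nonempty $A$
\item[(ii)] Every finitely generated subgroup of $G$ is finite-by-nilpotent.
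\end{itemize}
\end{thm}

Let $\cE$ be the class of groups satisfying condition (i) of Theorem~\ref{th:main}, and let $\cQ$ be the class of groups satisfying the hypothesis of Theorem~\ref{th:events}. Thus $\cE\subseteq\cQ$. We begin with some reductions.

\begin{lem}\label{lem:reduce}
\textup{(a)} If $G\in\cE$, every $G$-set has a weakly invariant qualitative expectation. If $G\in\cQ$, every $G$-set has a weakly invariant regular total qualitative probability. Both classes are closed under subgroups and quotients.

\textup{(b)} If all finitely generated subgroups of $G$ are in $\cE$, so is $G$.

\textup{(c)} Every qualitative expectation is induced by a regular hyperreal expectation.
\end{lem}

\begin{proof}
(a) We use the lexicographic device of \cite{Pruss}. Well-order the $G$-set $X$. For $f\in\B(X)$ and $x\in X$, define $f_x\in\B(G)$ by $f_x(g)=f(gx)$. The maps $f\mapsto f_x$ are linear, positive and equivariant, and $f_x\ne0$ if $f(x)\ne0$. Compare $f$ with $f'$ at the first $x$ for which $f_x\not\approx f'_x$, and put $f\approx f'$ if there is no such $x$. This has the required properties, and the same definition works for events. Taking $X$ to be a quotient of $G$ gives closure under quotients. Closure under a subgroup follows by restricting to gambles or events supported in it.

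(b) By (a), each finitely generated $H\le G$ has a weakly $H$-invariant qualitative expectation on $G$. These form a closed subset of the compact space of binary relations on $\B(G)$. As $H$ varies, these subsets have the finite intersection property.

(c) Let $F$ be a finite set of gambles containing $1_\Omega$. Modulo the subspace $\{f:f\approx0\}$, the convex hull of the elements $f\succ0$ of $F\cup-F$ misses the origin. By separation, there is a real linear functional $E_F$ on $\B(\Omega)$ that gives each member of $F$ its correct sign and has $E_F(1_\Omega)=1$. Take the ultraproduct of the $E_F$ along an ultrafilter that contains $\{F:f\in F\}$ for each $f$.
\end{proof}

\section{Constructing weakly invariant expectations}\label{sec:construct}
\begin{prp}\label{prp:exist}
Let $G$ be finitely generated, with a locally finite normal subgroup $L$ such that $G/L$ is positive. Let $N\le G/L$ satisfy (P1) and (P2), and let $K$ be its preimage in $G$. Suppose that the finitely generated subgroups of $K$ are virtually nilpotent. Then $G$ has a weakly invariant qualitative expectation such that
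\begin{equation}\label{eq:near}
c\,(gf-f)\prec f\qquad\text{whenever }g\in K,\ c\in\R\text{ and }f\succ0.
\end{equation}
\end{prp}

Keep these hypotheses throughout the section. The real group ring $R=\R G$ acts on $\B(G)$. Let $\pi:R\to\R[G/K]$ be the natural map and $I$ its kernel, which is spanned by the elements $(b-1)g$ with $b\in K$ and $g\in G$. Put
$$
S=\{s\in R:\pi(s)\text{ is non-zero and has non-negative coefficients}\}.
$$
This set contains $G$ and the positive scalars, and it is closed under sums and products. We shall make every member of $S$ preserve the order.

The first ingredient, proved in the Appendix, is where (P2) is used.

\begin{lem}\label{lem:ore}
For any $\phi,\psi\in S$ there are $\alpha,\beta\in S$ with $\alpha\phi=\beta\psi$.
\end{lem}

Members of $S$ may have negative coefficients, so we also need to know that they cannot conflict with regularity.

\begin{lem}\label{lem:strict}
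If $n\ge1$, $s_1,\dots,s_n\in S$, and $u_1,\dots,u_n$ are non-zero non-negative gambles on $G$, then $\sum_is_iu_i\ne0$.
\end{lem}

\begin{proof}
Suppose the sum is zero. Write $s_i=p_i+r_i$, where $p_i\ne0$ has non-negative coefficients and $r_i\in I$. Let $U=\sum_i p_iu_i$. Then $U$ is non-negative and non-zero, and each $u_i$ is bounded by a multiple of a translate of $U$. Since $U=-\sum_i r_iu_i$, there are $b_1,\dots,b_k\in K$, gambles $m_1,\dots,m_k$, a finite set $F\subseteq G$ containing $1$, and $c>0$, such that
$$
U=\sum_{j=1}^k(b_j-1)m_j,\qquad |m_j|\le c\sum_{g\in F}gU.
$$
Translating by any $x\in G$ gives
\begin{equation}\label{eq:translate}
xU=\sum_{j=1}^k(xb_jx^{-1}-1)\,xm_j,\qquad |xm_j|\le c\sum_{g\in F}xgU.
\end{equation}

Every finitely generated subgroup of $K$ is virtually nilpotent, with Hirsch length at most $h(N)$. By the Bass--Guivarc'h formula~\cite{Bass}, it has polynomial growth of degree at most $d=h(N)^2$. What matters is that $d$ does not depend on the subgroup. Let $Y\subseteq K$ be a finite symmetric set containing $1$ and all $xb_jx^{-1}$ with $x\in F^d$. Fix $\omega\in G$ with $U(\omega)>0$, and put $B_r=Y^r\omega$. Then $|B_r|=O(r^d)$.

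For $y\in\<Y\>\omega$, let $\ell(y)$ be the least $r$ with $y\in B_r$. For $r\ge1$, define
$$
\theta_r(y)=\max\{0,\min\{1,\,2-\ell(y)/r\}\},
$$
with $\theta_r=0$ off $\<Y\>\omega$. Then $\theta_r\ge1_{B_r}$, and $|b^{-1}\theta_r-\theta_r|\le r^{-1}1_{B_{2r}}$ for all $b\in Y$. Multiply the identity in \eqref{eq:translate} by $\theta_r$ and sum by parts. For $x\in F^d$ we get
$$
\sum_{y\in B_r}(xU)(y)\le\frac{kc}{r}\sum_{g\in F}\ \sum_{y\in B_{2r}}(xgU)(y).
$$
Apply this $d+1$ times, starting from $x=1$:
$$
U(\omega)\le\left(\frac{kc|F|}{r}\right)^{d+1}|B_{2^{d+1}r}|\,\sup U=O(1/r).
$$
Letting $r\to\infty$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:exist}]
Consider the subsets of $\B(G)$ that omit $0$, contain all non-zero non-negative gambles, and are closed under addition and under multiplication by $S$. There is one by Lemma~\ref{lem:strict}, so by Zorn's Lemma there is a maximal one, $C$. Put
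$$
C'=\{f:sf\in C\text{ for some }s\in S\},\qquad Z=\{f:sf=0\text{ for some }s\in S\}.
$$
If $sf,s'f'\in C$, Lemma~\ref{lem:ore} gives $\sigma=\alpha s=\beta s'\in S$, and then $\sigma(f+f')\in C$. If $sf\in C$ and $r\in S$, it gives $\alpha r=\beta s$, and then $\alpha(rf)\in C$. Thus $C'$ is closed under addition and under $S$. It contains $C$ and omits $0$, so $C'=C$. The same calculation shows that $Z$ is a vector subspace closed under $S$. Moreover, $C+Z\subseteq C'=C$.

The sets $C$, $Z$ and $-C$ are pairwise disjoint. Suppose $f\notin C\cup Z$. Then $C\cup Sf\cup(C+Sf)$ properly contains $C$ and is closed under addition and under $S$, so it contains $0$. As $f\notin Z$, we have $-sf\in C$ for some $s\in S$, and so $-f\in C$. Hence the three sets partition $\B(G)$.

Define $f\preceq f'$ to mean $f'-f\in C\cup Z$. This is a qualitative expectation, and it is weakly invariant because $G\subseteq S$. Finally, \eqref{eq:near} holds because $1-c(g-1)\in S$ for $g\in K$.
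\end{proof}

\section{Obstructions to weak invariance}\label{sec:obstruct}
We shall repeatedly use one observation about a weakly invariant total order on events:
\begin{equation}\label{eq:periodic}
\text{if }t^mA=A\text{ for some }m\ge1,\text{ then }tA\approx A.
\end{equation}
Otherwise $A,tA,\dots,t^mA$ would be strictly monotone.

\begin{proof}[Proof of Theorem~\ref{th:events}(a)]
Let $L=\{g:gA\approx A\text{ for all }A\subseteq G\}$. This is a normal subgroup, and by \eqref{eq:periodic} it contains every element of finite order. The qualitative probability is strongly $L$-invariant and $L$ acts freely, so $L$ is locally finite by \cite[Theorem~2]{Pruss}. Thus $L$ is exactly the set of elements of finite order.

If $G=L$, then $G$ is amenable. Otherwise, let $t$ have infinite order and let $T$ be a transversal for the cosets $\<t\>g$. Put $A=\<t^n\>T$. By \eqref{eq:periodic}, the sets $A,tA,\dots,t^{n-1}A$ partition $G$ into $n$ equally likely events. When such partitions exist for all $n$, there is exactly one finitely additive real probability $P$ such that $A\preceq B$ implies $P(A)\le P(B)$ \cite[Section~3.3]{Savage}. By uniqueness, $P$ is invariant, so $G$ is amenable.

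Finally, $G/L$ acts faithfully on the chain of $\approx$-classes of events, so it is left-orderable. By Morris's theorem~\cite{Morris}, every non-trivial finitely generated amenable left-orderable group maps onto $\Z$.
\end{proof}

The eigenvalues enter through the next lemma.

\begin{lem}\label{lem:eigen}
Let $G\in\cQ$, let $A$ be a torsion-free abelian normal subgroup, and let $\tau$ be the operator on $A\otimes\Q$ given by conjugation by some $t\in G$. Then every vector lies in a finite-dimensional $\tau$-invariant subspace. No complex eigenvalue of $\tau$ has the form $\rho\zeta$, with $\rho>0$ and $\zeta\ne1$ a root of unity. If $G\in\cE$, all complex eigenvalues of $\tau$ are positive reals.
\end{lem}

\begin{proof}
Suppose that $B\le A$ is normalized by $t$, and that $\ell:B\to\C$ is a non-zero homomorphism with $\ell(tbt^{-1})=\lambda\ell(b)$, where $\lambda\ne0,1$. Rescale so that $\ell(b_0)=1$ for some $b_0\in B$. Then $\<B,t\>$ acts on $\C$, with $b$ acting as $z\mapsto z+\ell(b)$ and $t$ as $z\mapsto\lambda z$. The action is well-defined, because $t^n\in B$ forces $\lambda^n=1$ and $\ell(t^n)=0$. By Lemma~\ref{lem:reduce}(a), $\C$ carries a weakly invariant order of the relevant kind.

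First suppose $\lambda=\rho\zeta$ as in the statement. Let $D=\{z:\Re z\ge0\}$. By \eqref{eq:periodic}, $t^kD\approx D$ for all $k$. Choose $k$ with $\Re\zeta^k<0$. Then $b_0D\subsetneq D$, while $b_0t^kD\supseteq t^kD$. Hence
$$
b_0D\prec D\approx t^kD\preceq b_0t^kD\approx b_0D,
$$
which is absurd.

Next suppose that $G\in\cE$ and $\zeta=\lambda/|\lambda|\ne1$. The origin is in the convex hull of the powers of $\zeta$. So $\sum_kc_k\zeta^{-k}=0$ for some finitely many $c_k\ge0$, not all zero. Let $f(z)=\Re z/|z|$, with $f(0)=0$. Then $\sum_kc_kt^kf=0$. All the $t^kf$ have the same sign in the order, so $f\approx0$, and therefore $f-b_0f\approx0$. But $f$ is non-decreasing along each horizontal line. Thus $f-b_0f$ is non-negative, and it equals $1$ at the origin. This contradicts regularity.

If the conjugates $t^nat^{-n}$ of some $a\in A$ were linearly independent, we could take them as a basis of $B$ and send them to $(-1)^n$, getting $\lambda=-1$. So they are dependent, which proves the first claim. Each eigenvalue on a finite-dimensional invariant subspace $W$ yields a homomorphism $\ell$ on $B=A\cap W$, and the other claims follow.
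\end{proof}

\begin{lem}\label{lem:vnil}
A torsion-free virtually nilpotent group $G\in\cQ$ is nilpotent.
\end{lem}

\begin{proof}
Let $N$ be a normal nilpotent subgroup of finite index and class $c$. Its upper central factors are torsion-free, and each element of $G$ acts on each of them with finite order. By Lemma~\ref{lem:eigen}, applied in quotients of $G$, these actions are trivial. So the $c$-th center of $G$ contains $N$ and has finite index. By Baer's theorem \cite[14.5.1]{Robinson}, the $(c+1)$-st term of the lower central series of $G$ is finite, and hence it is trivial.
\end{proof}

\begin{lem}\label{lem:structure}
Let $G\in\cQ$ be finitely generated, torsion-free and virtually nilpotent-by-abelian. Then $G$ has a normal subgroup $N$ satisfying (P1), with no eigenvalue on $\fn$ of the form $\rho\zeta$ in Lemma~\ref{lem:eigen}. If $G\in\cE$, then $G$ is positive.
\end{lem}

\begin{proof}
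Choose a normal subgroup $G_1$ of finite index such that $N_1=[G_1,G_1]$ is nilpotent. The space $(N_1/[N_1,N_1])\otimes\Q$ is a finitely generated module over the finitely generated abelian group $G_1/N_1$. By Lemma~\ref{lem:eigen}, each of the commuting generators acts on it locally finitely, so it is finite-dimensional. The lower central factors of $N_1$ are quotients of tensor powers of its abelianization, and so $h(N_1)<\infty$.

The group $G/N_1$ is finitely generated, virtually abelian and in $\cQ$. By Theorem~\ref{th:events}(a), its elements of finite order form a finite normal subgroup $N/N_1$. Lemma~\ref{lem:vnil} shows that both $N$ and $G/N$ are nilpotent. A torsion-free nilpotent group that is virtually abelian is abelian, so (P1) holds. The eigenvalues on $\fn$ are those on the upper central factors of $N$, tensored with $\Q$. Lemma~\ref{lem:eigen} applies to these.
\end{proof}

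\begin{proof}[Proof of Theorem~\ref{th:events}(b)]
A finitely generated linear group with no non-abelian free subgroup is virtually solvable~\cite{Tits}. By the Lie--Kolchin--Mal'cev theorem \cite[Chapter~3]{Wehrfritz}, it then has a subgroup of finite index whose commutator subgroup is unipotent, and hence nilpotent. This applies to $G$ by part (a). Now use Lemma~\ref{lem:structure} for $G/L$.
\end{proof}

Without linearity, we need another way to bound the rank. The next two lemmas provide it.

\begin{lem}\label{lem:word}
Let $G\in\cQ$, and let $\chi:G\to\Z$ be a homomorphism with $\chi(t)=1$ and $\chi(a)=0$. Put $a_n=t^nat^{-n}$. Then some nonempty product of elements of the forms $a_{2i}$ and $a_{2i+1}^{-1}$ is the identity.
\end{lem}

\begin{proof}
Let $D\subseteq G$ be the monoid generated by $t^2$, $t^{-2}$, $a$ and $a_1^{-1}$. By \eqref{eq:periodic}, $D\approx t^{-1}D$. The inclusion $a_1^{-1}D\subseteq D$ says that $t^{-1}D\subseteq at^{-1}D$. Thus
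$$
D\approx t^{-1}D\preceq at^{-1}D\approx aD.
$$
Since $aD\subseteq D$, regularity forces $aD=D$, and so $a^{-1}\in D$. As $\chi(a^{-1})=0$, collecting the powers of $t$ expresses $a^{-1}$ as a product of elements of the stated forms. Multiply by $a=a_0$.
\end{proof}

Say that $a$ \emph{depends on} a subgroup $H$ if $x_1a^\epsilon x_2a^\epsilon\cdots x_ka^\epsilon=1$ for some $k\ge1$, some $x_1,\dots,x_k\in H$, and a single sign $\epsilon=\pm1$.

\begin{lem}\label{lem:hull}
If $\Gamma=\<H,a\>$ is positive and $a$ depends on $H$, then $h(\Gamma)=h(H)$.
\end{lem}

\begin{proof}
We may assume $\epsilon=1$. Let $N$ satisfy (P1) and (P2). The relation gives $a^k\in HN$, so $HN$ has finite index in $\Gamma$. It remains to show that the Lie algebra $\mathfrak h$ of $H\cap N$ equals $\fn$.

Suppose not. Since $\fn$ is nilpotent, $\mathfrak a=\mathfrak h+[\fn,\fn]$ is a proper subspace. It is invariant under $HN$. An operator with positive eigenvalues is a real polynomial in any of its positive powers, so $\mathfrak a$ is invariant under $\Gamma$. The abelian group $\Gamma/N$ acts on $(\fn/\mathfrak a)\otimes\R$ with positive eigenvalues, and so it can be triangularized there. We obtain a non-zero homomorphism $\ell:N\to\R$ vanishing on $H\cap N$, and a character $\kappa:\Gamma/N\to(0,\infty)$, such that $\ell(gxg^{-1})=\kappa(g)\ell(x)$. Form the group
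$$
\Delta=(\R\rtimes_\kappa\Gamma)\big/\{(-\ell(x),x):x\in N\}.
$$
It has $\R$ as a normal subgroup, with quotient $\Gamma/N$. The image $\bar H$ of $H$ meets $\R$ trivially, and hence is abelian.

We claim that $\R$ has a complement in $\Delta$ containing $\bar H$. If $\kappa$ is non-trivial, then $\kappa(x)\ne1$ for some $x\in\bar H$. The conjugates of $x$ lie in the coset $\R x$, on which $\R$ acts simply transitively by conjugation. So the centralizer of $x$ is such a complement. If $\kappa$ is trivial, then $\R$ is central. The commutator map is then bilinear and real-valued, and it vanishes on the subgroup $\R\bar H$ of finite index. So $\Delta$ is abelian. As $\R$ is divisible, the projection $\R\times\bar H\to\R$ extends to $\Delta$, and its kernel is the desired complement.

The action on the cosets of this complement is an action of $\Gamma$ on $\R$ by increasing affine maps. The subgroup $H$ fixes $0$, but $N$ does not, so $a(0)\ne0$. The open half-line with endpoint $0$ that contains $a(0)$ is mapped into itself by $a$ and by $H$. Therefore $x_1a\cdots x_ka$ moves $0$, a contradiction.
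\end{proof}

\begin{prp}\label{prp:ea}
Every finitely generated elementary amenable group in $\cE$ has a locally finite normal subgroup with positive quotient.
\end{prp}

\begin{proof}
Let $\mathcal Y$ be the class of groups in which every finitely generated subgroup belonging to $\cE$ satisfies the conclusion. This class is closed under subgroups and directed unions. The elementary amenable groups are built from the trivial group by directed unions and by extensions with finite or abelian quotient \cite{Chou,Osin}. Finitely generated abelian groups are built from cyclic ones. So it suffices to prove the conclusion for a finitely generated $G\in\cE$ with a normal subgroup $M\in\mathcal Y$ such that $G/M$ is finite or infinite cyclic.

By Theorem~\ref{th:events}(a), we can factor out the torsion of $G$. We may thus assume that $G$ is torsion-free and that all finitely generated subgroups of $M$ are positive. By Lemma~\ref{lem:structure}, it is enough to show that $G$ is virtually nilpotent-by-abelian. This is clear if $G/M$ is finite, for then $M$ is finitely generated.

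Suppose that $G/M$ is infinite cyclic, generated by the image of $t$. Then $M$ is generated by the elements $a_n=t^nat^{-n}$, where $n\in\Z$ and $a$ ranges over a finite set $X$. In the relation supplied by Lemma~\ref{lem:word}, the letter of largest index occurs with only one sign. So does the letter of smallest index. Conjugating these relations by powers of $t$, we find $r$ such that, for every $a\in X$ and $n\in\Z$, the element $a_n$ depends both on $\<a_{n-r},\dots,a_{n-1}\>$ and on $\<a_{n+1},\dots,a_{n+r}\>$.

Start with $M_0=\<a_n:a\in X,\ |n|\le r\>$, and adjoin the remaining $a_n$ one at a time, in order of increasing $|n|$. By Lemma~\ref{lem:hull}, the Hirsch length never increases. So each finitely generated subgroup of $M$ has Hirsch length at most $h(M_0)$, and its commutator subgroup is nilpotent of class at most $h(M_0)$. It follows that $M$, and hence $G$, is solvable of finite Hirsch length. By a theorem of Mal'cev \cite[Section~5.2]{LR}, a torsion-free group of this kind is virtually nilpotent-by-abelian.
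\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Conditions (i) and (ii) are equivalent by Lemma~\ref{lem:reduce}: obtain an order on $\B(\Omega^*)$, restrict it to $\B(\Omega)$, and represent it in the hyperreals.

Assume (i), and let $H\le G$ be finitely generated. Then $H\in\cE$, so $H$ is amenable by Theorem~\ref{th:events}(a). If $H$ is linear, it is virtually solvable by \cite{Tits}. In either case $H$ is elementary amenable, and Proposition~\ref{prp:ea} gives (iii).

Assume (iii). By Lemma~\ref{lem:reduce}(b), it suffices to apply Proposition~\ref{prp:exist} to each finitely generated $H\le G$. Its hypothesis on $K$ holds if $L$ is finite. It also holds if $H/L$ is abelian, since we may then take $N$ trivial and $K=L$.

If $H$ is virtually torsion-free, then $L$ is finite. This covers the elementary amenable case. It also covers linear groups in characteristic zero, since finitely generated ones are virtually torsion-free by Selberg's lemma.

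Suppose finally that $H$ is linear in positive characteristic. By (iii), it has no non-abelian free subgroup. As in the proof of Theorem~\ref{th:events}(b), some subgroup of finite index has a unipotent commutator subgroup. The latter is a torsion group, so it lies in $L$, and $H/L$ is virtually abelian. Consequently $N$ is abelian, and each element of $H/L$ acts on $\fn$ with finite order. By (P2), it acts trivially. So $H/L$ is torsion-free, nilpotent and virtually abelian, and therefore abelian.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Suppose $\lambda$ is totally positive. Each finitely generated subgroup of the group in question lies in $A\rtimes\<\lambda\>$, for some finitely generated $\Z[\lambda,\lambda^{-1}]$-module $A\subseteq\R$. Such an $A$ has finite rank, and the eigenvalues are Galois conjugates of powers of $\lambda$. So Theorem~\ref{th:main} applies.

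Conversely, the group generated by $x\mapsto x+1$ and $x\mapsto\lambda x$ is countable, and each non-identity element fixes at most one point. It therefore has a free orbit in $\R$. Restricting the expectation to that orbit shows that the group is in $\cE$. Apply Lemma~\ref{lem:eigen} to its translation subgroup $\Z[\lambda,\lambda^{-1}]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:events}]
Existence follows in both cases from Proposition~\ref{prp:exist}. A finitely generated virtually nilpotent group in $\cQ$ has a finite torsion subgroup by Theorem~\ref{th:events}(a), and the quotient is nilpotent by Lemma~\ref{lem:vnil}. If $M$ has trace less than $2$, its eigenvalues are negative or are non-real roots of unity, and Lemma~\ref{lem:eigen} excludes both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:near}]
Assume (ii), and apply Proposition~\ref{prp:exist} to each finitely generated $H\le G$, with $K=H$. Property \eqref{eq:near} survives the lexicographic construction in Lemma~\ref{lem:reduce}(a). For indicators $f$ of nonempty sets it is a closed condition, so it also survives the compactness argument in part (b). Part (c) then gives $P$ with $n|P(gA)-P(A)|<P(A)$ for every positive integer $n$.

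Assume (i), so that $G\in\cQ$. If $a$ and $b$ freely generated a subsemigroup $A$, then $aA$ and $bA$ would be disjoint subsets of $A$, each with probability greater than $P(A)/2$. So there is no such subsemigroup. As before, the finitely generated subgroups of $G$ are elementary amenable. Having no free subsemigroup of rank two, they are virtually nilpotent~\cite{Chou}. Now use Corollary~\ref{cor:events}.
\end{proof}

\section{Philosophical remarks}\label{sec:phil}
\subsection{Some examples}
None of the cases below allows a strongly invariant regular probability, since in each some symmetry has an infinite orbit. The table records whether a weakly invariant regular total order exists on events and on gambles.

\begin{center}
\small
\begin{tabular}{|l|p{6cm}|c|c|}
\hline
\textbf{Space}&\textbf{Symmetries}&\textbf{Events}&\textbf{Gambles}\\\hline
$\R^2$&Galilean maps $(x,t)\mapsto(x+vt+a,t+s)$&yes&yes\\\hline
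$\R$&translations and positive rational dilations&yes&yes\\\hline
$\R$&translations and dilation by $2+\sqrt2$&yes&yes\\\hline
$\R$&translations and dilation by $\sqrt2$&no&no\\\hline
$\R$&translations and dilation by $\pi$&no&no\\\hline
$\{H,T\}^{\Z}$&shifts and reversals of finitely many tosses&yes&yes\\\hline
$\C$&translations and rotation by $(3+4i)/5$&?&no\\\hline
\end{tabular}
\end{center}

The positive entries follow from Theorem~\ref{th:main}. The negative ones follow from Lemma~\ref{lem:eigen} by restriction to a free orbit, as in Corollary~\ref{cor:line}.

The examples bear on the debate in two ways. Weak invariance is compatible with the paradoxical sets that defeat all three forms of strong invariance, as the coin-tossing row shows. So a defender of regularity gains a good deal by retreating to it. But the retreat does not answer the complaint in \cite{Pruss} that the line between the symmetries we can keep and those we must give up looks arbitrary. A change of units by $\sqrt2$ seems as innocent as one by $2+\sqrt2$. The first is ruled out because of its Galois conjugate $-\sqrt2$, which has no evident probabilistic meaning.

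\subsection{Closing remarks}\label{sec:closing}
Three cases are not settled here. First, for comparisons of events alone, we have not excluded eigenvalues whose argument is an irrational multiple of $\pi$. The gamble $\Re z/|z|$ that excludes them in Lemma~\ref{lem:eigen} takes infinitely many values. Second, condition (iii) of Theorem~\ref{th:main} is necessary for all elementary amenable groups, but its sufficiency has not been shown when the finitely generated subgroups of $K$ fail to be virtually nilpotent. The wreath product of $\Z/2\Z$ with the Heisenberg group is a test case. Third, we have not ruled out members of $\cE$ that are amenable without being elementary amenable.

\section*{Appendix: Construction of common multiples}
We use the following standard facts. Let $N_0$ be a finitely generated torsion-free nilpotent group with Lie algebra $\fn$, and let $\Lambda$ be the completion of $\R N_0$ at its augmentation ideal, with the natural filtration $\Lambda_n$.
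\begin{enumerate}
\item[(F1)] The map $x\mapsto\exp(\log x)$ identifies $\Lambda$, as a filtered ring, with the completed enveloping algebra of $\fn\otimes\R$. Its associated graded ring is the enveloping algebra of a finite-dimensional Lie algebra, and so is Noetherian \cite{Jennings,Quillen}.
\item[(F2)] $\R N_0$ is Noetherian and its augmentation ideal has the Artin--Rees property. Hence completion is exact on finitely generated modules, and $\Lambda$ is flat over $\R N_0$ (\cite[Chapter~11]{Passman}; cf.\ \cite{BD}).
\item[(F3)] A complete filtered ring with left Noetherian associated graded ring has a left Noetherian Rees ring \cite[Chapter~II, Section~2.2]{LvO}. Here the Rees ring is $\bigoplus_{n\in\Z}\Lambda_n$, with $\Lambda_n=\Lambda$ for $n\le0$.
\end{enumerate}

In the next two lemmas, we keep the notation of Section~\ref{sec:construct} and assume that $L$ is trivial. Thus $G$ is positive and $K=N$. If $\aug$ is the augmentation ideal of $\R N$, then $I^n=\aug^nR$. The ring $R$ need not be Noetherian, since $N$ need not be finitely generated.

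\begin{lem}\label{lem:AR}
For each left ideal $J$ of $R$, there is an $n$ with $J\cap I^n\subseteq IJ$.
\end{lem}

\begin{proof}
The group $N$ is the directed union of finitely generated subgroups $N_0$ with the same Lie algebra $\fn$. By (F1), all their group rings have the same completion $\Lambda$. Passing to the union gives $\R N/\aug^n=\Lambda/\Lambda_n$, so $\Lambda$ is also the completion of $\R N$. Since Tor commutes with directed unions of rings, (F2) shows that $\Lambda$ is flat over $\R N$.

Conjugation by $G$ extends to $\Lambda$ and preserves its filtration. Since $G/N$ is free abelian of finite rank, $D=\Lambda\otimes_{\R N}R$ is an iterated skew Laurent extension of $\Lambda$. It is flat as a right $R$-module, because $D\otimes_R-$ is the functor $\Lambda\otimes_{\R N}-$. Put $D_n=\Lambda_nD$. Then $D/D_1=R/I$, and $I^n$ maps into $D_n$.

The Rees ring $\bigoplus_nD_n$ is an iterated skew Laurent extension of the Rees ring of $\Lambda$. By (F3) and the Hilbert basis theorem, it is left Noetherian. So its graded left ideal $\bigoplus_n(DJ\cap D_n)$ has finitely many homogeneous generators. For $n$ larger than all their degrees, we have
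$$
DJ\cap D_n\subseteq D_1J.
$$
By flatness, $DJ=D\otimes_RJ$, and so $DJ/D_1J=(D/D_1)\otimes_RJ=J/IJ$. An element of $J\cap I^n$ maps to zero in the first of these quotients. It therefore lies in $IJ$.
\end{proof}

\begin{lem}\label{lem:twist}
For each $\psi\in S$ and $n\ge1$, there is an $\alpha\in S$ with $\alpha R\subseteq R\psi+I^n$.
\end{lem}

\begin{proof}
Let $X=R/R\psi$. We need a member of $S$ that annihilates $X/\aug^nX$. The module
$$
Y=X/\aug X=\R[G/N]/(\pi(\psi))
$$
is annihilated by $\psi$, since $G/N$ is abelian. Multiplication gives a $G$-equivariant surjection
$$
(\aug/\aug^2)^{\otimes j}\otimes_\R Y\longrightarrow\aug^jX/\aug^{j+1}X,
$$
where $G$ acts on $\aug/\aug^2$ by conjugation. Now $\aug/\aug^2\cong(\fn/[\fn,\fn])\otimes\R$. By (P2), the abelian group $G/N$ acts on this space by simultaneously triangularizable operators with positive diagonal entries. The same is then true of its tensor powers.

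It follows that $X/\aug^nX$ has a finite filtration whose factors are quotients of twisted modules $Y_\kappa$. Here $\kappa:G/N\to(0,\infty)$ is a character, and $g$ acts on $Y_\kappa$ as $\kappa(g)g$ acts on $Y$. Write $\psi=\sum_g\psi_gg$. Then $Y_\kappa$ is annihilated by $\sum_g\psi_g\kappa(g)^{-1}g$. This element lies in $S$, because $\kappa$ is positive and constant on the cosets of $N$. The product of these elements, taken along the filtration, is the required $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ore}]
Suppose first that $L$ is trivial. Let $J=R\phi+R\psi$, and choose $n$ by Lemma~\ref{lem:AR}. Lemma~\ref{lem:twist} gives
$$
\alpha_0\phi=\beta_0\psi+\rho,\qquad\alpha_0\in S,\quad\beta_0\in R,\quad\rho\in I^n.
$$
Then $\rho\in J\cap I^n\subseteq IJ=I\phi+I\psi$. Absorbing $\rho$ into the other terms, we get $\alpha_1\phi=\beta_1\psi$ with $\pi(\alpha_1)=\pi(\alpha_0)$. In particular, $\alpha_1\in S$. Set $\alpha=\psi\alpha_1$ and $\beta=\psi\beta_1$. Then $\alpha\phi=\beta\psi$ and $\alpha\in S$. Since $\R[G/N]$ is commutative, $\pi(\beta)=\pi(\alpha_1)\pi(\phi)$, so $\beta\in S$ as well.

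For general $L$, apply this to $G/L$ and lift the resulting elements to $\alpha,\beta\in S$. The difference $\alpha\phi-\beta\psi$ is a linear combination of finitely many terms $(l-1)g$ with $l\in L$. These $l$ generate a finite subgroup $F$. The element $e=\sum_{l\in F}l$ belongs to $S$ and annihilates each such term on the left. Hence $(e\alpha)\phi=(e\beta)\psi$.
\end{proof}

\end{document}
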